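# Entangled multimode Bose-Einstein condensates in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spatially uniform spin pulses can turn a polarized spin-1 Bose gas into an $N$-atom GHZ state, with fidelity arbitrarily close to one, in a time that grows as $\ln N$ at fixed mean-field energy. On this scale the Zeno protocol of Zhang and You needs a time proportional to $N$, and it assumes a single spatial mode. Our proof keeps all spatial modes of a homogeneous gas with finite-range mean-field interactions. One pulse sequence works for every initial motional state of bounded kinetic energy, including thermal states. No sequence of uniform pulses can improve on the order $\ln N$.

---

Collisions in a Bose-Einstein condensate can entangle all of its atoms without addressing any one of them. A demanding target is the state
$$|{\rm GHZ}\rangle=\big(|+\rangle^{\otimes N}+|-\rangle^{\otimes N}\big)/\sqrt2 .$$
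It must be made quickly, because one lost atom destroys it. It must also be made without leaving a record in the atomic motion, because one phonon that distinguishes the two branches is equally harmful.

Zhang and You [1] showed that a strong Raman drive confines a spin-1 condensate with interaction $uL^2$ to a quantum Zeno subspace [2]. There, one-axis twisting [3] produces a GHZ state at $t=\pi/4|u|$. Later work found GHZ-like states at times shorter by a factor of order $N/\ln N$ [4], and a fast protocol with numerically high fidelity [5]. The best rigorous result we know is that of Shou, Mooney, Upadhyaya, and Gorshkov [6]. They encode a qubit in a GHZ state with fidelity $1-o(1)$ in the optimal time $O(\ln N/N)$, at unit pair coupling. Their protocol uses an addressed control qubit and two registers with programmable couplings, and their qubits do not move.

Multimode studies of twisting in condensates find strict conditions on temperature [7] and on timing [8]. For lattice spins under global pulses, spin-wave theory and simulations give GHZ-like states [9].

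This article proves that the optimal order of time, and fidelity tending to one, can both be reached for identical moving atoms using only uniform pulses. The single-mode approximation is not made, and the motional state need be neither pure nor known.

We first state the result. We then describe the spinor condensate by a wave function on a sphere, and identify a Zeno subspace in which spin decouples from motion. The three stages of the protocol follow, and then the lower bound.

Consider $N$ spin-1 bosons in a periodic box of any fixed size, with $\hbar=1$ and
$$H=K+\frac1N\sum_{i<j}\phi(x_i-x_j)\,(g_0+g_1P_1+g\,w)_{ij},\qquad w=\tfrac12(P_2-5P_0). \tag{1}$$
Here $K$ is the kinetic energy, with dispersion $\epsilon_k=k^2/2m$, and $P_F$ projects a pair onto total spin $F$. The profile $\phi(x)=\sum_k\phi_ke^{ikx}$ is smooth, even, and nonnegative, with $\phi_0=1$ and $0\le\phi_k\le1$. A periodized Gaussian of any width is an example. The profile and the couplings do not depend on $N$. We take $g_0>0$ and $g\ne0$, of either sign. Keeping only the mode $k=0$ gives the interaction $uL^2$ of [1], with $u=g/2N$.

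For $k\neq0$ define the phonon and magnon energies
$$\omega_k=\sqrt{\epsilon_k^2+2g_0\phi_k\epsilon_k},\qquad \mu_k=\epsilon_k+\tfrac12g_1(1-\phi_k).$$
We assume
$$\mu_*\equiv\min_{k\ne0}\mu_k>0,\qquad \omega_k\ne\mu_k\ \text{ whenever }\ \phi_k>0. \tag{2}$$
Both conditions hold automatically for $g_1=0$, a natural choice since $s$-wave collisions do not involve $F=1$. The familiar form $c_0+c_2\vec F_i\cdot\vec F_j$ has $g=c_2$, $g_0=c_0+c_2/2$, and $g_1=-3c_2/2$. For ferromagnetic $c_2<0$ it satisfies (2) for all but countably many values of $g_0>0$.

A *pulse* is an instantaneous $SU(3)$ spin rotation, the same for every atom. *Fidelity* means $\langle{\rm GHZ}|\rho_{\rm spin}|{\rm GHZ}\rangle$, with the positions traced out. An initial state, pure or mixed, is *admissible* if every spin is $|+\rangle$ and $\langle K\rangle\le E$.

**Theorem.** *Let $\lambda=\min(|g|/25,\ \mu_*/4)$, and fix $E<\infty$ and $\gamma>0$.*

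*(i) There are $t_0$ and $N_0$ such that, for each $N\ge N_0$, one pulse sequence of duration at most*
$$\frac{2\ln N}{\lambda}+t_0 \tag{3}$$
*gives fidelity at least $1-\gamma$ from every admissible state.*

*(ii) Any pulse sequence that gives fidelity at least $0.9$ from an admissible state lasts at least $(\ln N)/6v-O(1)$, where $v=\phi(0)\,\|g_0+g_1P_1+gw\|$.*

For $\mu_*\ge|g|/6$ the leading term of (3) is $25\ln N/(N|u|)$, compared with $\pi/4|u|$ in [1]. The leading term depends on neither $E$ nor $\gamma$.

Gibbs states of a repulsive polarized gas, $g_0+g/2\ge0$, are admissible at every fixed temperature $T$ (we set $k_B=1$). To see this, subtract the constant $k=0$ part of the interaction. The rest is at least $-c/2$, with $c=(g_0+g/2)\phi(0)$, because $\phi_k\ge0$. The pure condensate has energy zero, so the Gibbs state, with entropy $S$, obeys $\langle K\rangle-c/2-TS\le0$. The Gibbs variational inequality for $K/2$ then gives
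$$\langle K\rangle\le c-2T\sum_{k\ne0}\ln\big(1-e^{-\epsilon_k/2T}\big)$$
for all $N$.

Below, $C$ denotes constants independent of $N$.

**Spinor condensate.** We use the Cartesian spin basis $e_1,e_2,e_3$, in which the singlet is $\sum_a|aa\rangle/\sqrt3$. An initial pulse maps $|+\rangle$ to $e_1$. A final pulse undoes all intermediate rotations and maps $e_1,e_2$ to $|+\rangle,|-\rangle$.

The intermediate pulses average the interaction, a standard technique [10]. In the frame of an accumulated rotation $U$, the only change in (1) is $w\to w_U=(U\otimes U)^\dagger w(U\otimes U)$.

The Hermitian operators on the symmetric pair space with zero partial trace form the irreducible representation $\mathbf{27}$ of $SU(3)$. It contains $w$, and ${\rm tr}\,w^2=15/2$. For any $W$ in this space, Schur orthogonality gives
$$W=\int dU\,\Big[1+\tfrac{18}{5}\,{\rm tr}(w_UW)\Big]\,w_U .$$
Since $w=\frac12(P_0+P_2)-3P_0$, we have $|{\rm tr}(w_UW)|\le3\|W\|$. The bracket is therefore a probability density when $\|W\|\le5/54$. By Carathéodory's theorem, $W$ is then a convex combination of at most 28 operators $w_U$.

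Let $\mathcal A$ be the space of real antisymmetric operators on the symmetric pair space with zero partial trace. For $A\in\mathcal A$ and $\|sA\|\le5|g|/54$, the pulses can thus produce on average
$$H_{\rm eff}=K+\frac1N\sum_{i<j}\phi(x_i-x_j)\,[\,g_0+g_1P_1+i\,s(t)A\,]_{ij}. \tag{4}$$

To bound the averaging error, divide time into intervals of length at most $h$. On each interval, match the mean of the pulsed Hamiltonian $H_{\rm p}(t)$ to that of $H_{\rm eff}(t)$. Then $\Delta(t)=\int_0^t(H_{\rm p}-H_{\rm eff})$ vanishes at the interval ends, and $\|\Delta\|\le ChN$.

Let $\Psi$ evolve under (4). Integrating Duhamel's formula by parts bounds the error by $\int dt\,(\|[K,\Delta]\Psi\|+ChN^2)$. Smoothness of $\phi$ and Bose symmetry give
$$\|[K,\Delta]\Psi\|\le ChN\,(1+\langle K\rangle/N)^{1/2},\qquad \frac{d\langle K\rangle}{dt}\le CN\,(1+\langle K\rangle/N)^{1/2}.$$
Over a time $O(\ln N)$ the error is therefore $O(hN^2\ln N)$, uniformly over admissible states. We choose $h=N^{-3}$ and work with (4) from now on, dropping the constant $g_0(N-1)/2$.

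Next we combine the rotor representation of a spin-1 condensate [11] with the usual separation of condensate and excitations [12]. Let $\mathfrak F$ be the Fock space of the modes $a_{k\alpha}$ with $k\ne0$, and let $\mathcal N$ be its number operator. For a real unit vector $n$, let $n^{\otimes M}$ denote $M$ atoms of zero momentum and spin $n$. For $\Phi\in L^2(S^2;\mathfrak F)$, with $j$-particle components $\Phi_j$, define
$$J\Phi=\sqrt{\frac N{2\pi}}\ \sum_{j\le N/2}\int dn\ n^{\otimes(N-j)}\otimes\Phi_j(n). \tag{5}$$
Since $\int dn'\,|n\cdot n'|^M=4\pi/(M+1)$, the Schur test gives $\|J\|\le2$.

Antisymmetry gives $\langle nn|A|nn\rangle=0$. Hence
$$A|nn\rangle=X\otimes n+n\otimes X+Z,$$
where $X^\alpha(n)=\langle\alpha n|A|nn\rangle$ is a tangent vector field and $Z(n)$ is a symmetric tangent tensor. Along a unit tangent vector $a$, the derivative of $X$ has $a$-component $\langle aa|A|nn\rangle+2\langle an|A|an\rangle$. The last term vanishes, so ${\rm div}X={\rm tr}Z$. The operator
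$$D_X=-X\cdot\nabla-\tfrac12\,{\rm div}X$$
generates unitary transport along $X$ on $L^2(S^2)$.

Write the Fourier coefficients of the pair interaction as $V_k$, and define
$$\begin{aligned}Q[V](n)=\sum_{k\ne0}\Big[&\big(\langle\alpha n|V_0|\beta n\rangle+\langle\alpha n|V_k|n\beta\rangle\big)\,a^\dagger_{k\alpha}a_{k\beta}\\
&+\tfrac12\langle\alpha\beta|V_k|nn\rangle\,a^\dagger_{k\alpha}a^\dagger_{-k\beta}+\tfrac12\langle nn|V_k|\alpha\beta\rangle\,a_{k\alpha}a_{-k\beta}\Big],\end{aligned} \tag{6}$$
with spin indices summed. For (4) we have $K+Q[V]=H_B(n)+is\,q(n)$, where $q=Q[\phi_kA]$. The operator $H_B(n)$ describes Bogoliubov phonons of energy $\omega_k$ in the spin component $n$. It also describes free magnons of energy $\mu_k$ in the two components orthogonal to $n$.

**Lemma 1.** *Let $\mathcal L=-iH_B(n)+s\,[\,D_X+q(n)+Z^{ab}\nabla_a\nabla_b/2N\,]$. Then*
$$\|(-iH_{\rm eff}J-J\mathcal L)\Phi\|\le CN^{-1/2}\sum_{b=0}^2N^{-b/2}\,\|(\mathcal N+1)^2\nabla^b\Phi\|. \tag{7}$$

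*Proof.* The kinetic energy commutes with $J$. Sort the interaction terms by their number of operators with nonzero momentum. Momentum conservation excludes terms with exactly one.

For the terms with none, $P_1$ does not contribute, and
$$\sum_{i<i'}A_{ii'}\,n^{\otimes M}=\Big[(M-1)X\cdot\nabla+\tfrac M2\,{\rm tr}Z+\tfrac12Z^{ab}\nabla_a\nabla_b\Big]n^{\otimes M}.$$
The trace term arises because the tangential Euclidean Hessian of $n^{\otimes M}$ equals its spherical Hessian plus $M\delta_{ab}n^{\otimes M}$. Divide by $N$, put $M=N-j$, and integrate by parts in (5). This gives $D_X+Z^{ab}\nabla_a\nabla_b/2N$, up to first-order differential operators with coefficients $O((j+1)/N)$.

For the terms with two such operators, use
$$a_{0\alpha}n^{\otimes M}=\sqrt M\,n_\alpha n^{\otimes(M-1)},\qquad a^\dagger_{0\alpha}n^{\otimes M}=\sqrt{M+1}\,\Big[n_\alpha+\frac{\nabla_\alpha}{M+1}\Big]n^{\otimes(M+1)}.$$
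After integration by parts, each zero-mode operator divided by $\sqrt N$ acts as $n_\alpha$, with corrections $O((j+1)/N)$ and $O(1/N)\nabla$. The leading part is (6). The accompanying quadratic operators on $\mathfrak F$ are bounded by $C(\mathcal N+1)$, so the corrections obey (7). The cutoff $j\le N/2$ contributes at most $CN^{-1}\|(\mathcal N+1)^2\Phi\|$.

At momentum transfer $k$, the terms with three or four such operators are bounded by $C\phi_kN^{-1/2}(\mathcal N+1)^{3/2}$ and $C\phi_kN^{-1}(\mathcal N+1)^2$, respectively. Since $\sum_k\phi_k<\infty$, these also obey (7). ∎

We use the lemma through Duhamel's formula. The evolution of $J\Phi(0)$ differs from $J\Phi(t)$ by at most the time integral of $2\|(\partial_t-\mathcal L)\Phi\|$ plus the right side of (7).

**Quantum Zeno subspace.** Let $\Xi$ be a vector in the spinless Fock space of the modes $k\neq0$. Let $\Gamma_n\Xi\in\mathfrak F$ be obtained by giving each of its atoms the spin $n$. The vectors $\Gamma_n\Xi$ are exactly those without magnons. A gas polarized along $e$, in any pure motional state, has the form
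$$|\Xi;e\rangle=\sum_je^{\otimes(N-j)}\otimes(\Gamma_e\Xi)_j .$$

We have $H_B(n)\Gamma_n=\Gamma_nH_{\rm ph}$, where $H_{\rm ph}=\sum_k\omega_k\beta_k^\dagger\beta_k+{\rm const}$ does not depend on $n$. For now, assume that $\|\Xi(0)\|\le1$ and that $\Xi(0)$ contains at most $j_0$ atoms. Put $\Xi(t)=e^{-iH_{\rm ph}t}\Xi(0)$. Unitary Bogoliubov transformations change each moment of $\mathcal N+1$ by at most a constant factor, and $H_{\rm ph}$ conserves $\sum_k\beta_k^\dagger\beta_k$. All moments of $\mathcal N$ in $\Xi(t)$ are therefore bounded, uniformly in $t$ and $\Xi(0)$.

For small $s$, the term $H_B$ plays the role of the measurement in [2]. It suppresses the creation of magnons, even when phonons are present.

**Lemma 2.** *Fix $A\in\mathcal A$, a smooth function $f$, and $\theta>0$. Evolution with small constant $s=\eta>0$ for a time $\theta/\eta$ maps $J[f\,\Gamma_n\Xi(t)]$ to $J[(e^{\theta D_X}f)\,\Gamma_n\Xi(t+\theta/\eta)]$, with error at most $C(\eta+\eta^{-1}N^{-1/2})$. The constant depends on $\Xi$ only through $j_0$.*

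*Proof.* Shift the time origin to the start, and let $\Phi^0(t)=(e^{\eta tD_X}f)\,\Gamma_n\Xi(t)$. Write $a_k(\xi)=\xi_\alpha a_{k\alpha}$.

Apply $q$ to a vector without magnons. The $V_0$ term of (6) gives $\sum_ka_k^\dagger(X)a_k(n)\Gamma_n=X\cdot\nabla\Gamma_n$, which cancels the action of $D_X$ on $\Gamma_n$. The pair-annihilation term vanishes because $\langle nn|A|nn\rangle=0$. The remaining terms are
$$Y=\sum_{k\ne0}\phi_k\Big\{a_k^\dagger(X)\big[a_k(n)+a^\dagger_{-k}(n)\big]+\tfrac12Z^{ab}a^\dagger_{ka}a^\dagger_{-kb}\Big\}.$$
Hence $(\partial_t+iH_B)\Phi^0=\eta\,(D_X+q-Y)\Phi^0$.

With $\beta_k$ acting in the spin component $n$, we have $a_k(n)+a_{-k}^\dagger(n)=\sqrt{\epsilon_k/\omega_k}\,(\beta_k+\beta^\dagger_{-k})$. Therefore $Y=[H_B,R]$, where
$$R=\sum_{k\neq0,\ \phi_k>0}\phi_k\Big\{\sqrt{\frac{\epsilon_k}{\omega_k}}\;a_k^\dagger(X)\Big[\frac{\beta_k}{\mu_k-\omega_k}+\frac{\beta^\dagger_{-k}}{\mu_k+\omega_k}\Big]+\frac{Z^{ab}a^\dagger_{ka}a^\dagger_{-kb}}{4\mu_k}\Big\}.$$

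The ratio $\phi_k/|\mu_k-\omega_k|$ is bounded. For $g_1=0$ it equals $(\omega_k+\epsilon_k)/2g_0\epsilon_k$. For $g_1\ne0$ its denominator is nonzero by (2) and tends to $|g_1|/2$. The pair-creation coefficients of $R$ are square summable. Thus $R$ and its derivatives in $n$ cost one power of $\mathcal N+1$ in each weighted norm.

Set $\Phi=(1-i\eta R)\Phi^0$. The commutator cancels $Y$, leaving $\|(\partial_t-\mathcal L)\Phi\|\le C(\eta^2+N^{-1})$. Integrate this and (7) over the time $\theta/\eta$. Replacing $\Phi$ by $\Phi^0$ at the two ends costs $O(\eta)$. ∎

The choice of generators matters here. A general interaction would shift the phonon energies at first order, by an amount depending on $n$, and the phonons would record the spin. The identity $\langle nn|A|nn\rangle=0$ removes this shift.

**Effective interaction and maximal entanglement generation.** The protocol has three stages. We stretch the initial packet at $e_1$ from width $N^{-1/2}$ to a small fixed width. We reshape it into two equal packets at $e_1$ and $e_2$. We then contract both. Stretching followed by refocusing appears in [5], and a transport description of two-axis twisting appears in [6].

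Contracting both packets at once meets an obstacle, similar to one noted in [5]. Because $\langle22|A|11\rangle=-\langle11|A|22\rangle$, direct contraction along the connecting arc at $e_1$ means expansion at $e_2$. We instead contract along $e_3$ while rotating each packet about its center.

Write $x\wedge y=xy^T-yx^T$ and $d_{ab}=|ab\rangle+|ba\rangle$, and define
$$B=|33\rangle\wedge\big(|11\rangle+|22\rangle\big)+\tfrac12\,d_{12}\wedge(d_{13}+d_{23})-\tfrac12\,(d_{13}+d_{23})\wedge|33\rangle . \tag{8}$$
The first term has zero partial trace, and the partial traces of the other two cancel. Thus $B\in\mathcal A$. It is invariant under $e_1\leftrightarrow e_2$. Its squared Hilbert-Schmidt norm is 10, so antisymmetry gives $\|B\|\le\sqrt5$. Since $\sqrt5/25<5/54$, all $|s|\le\lambda$ are available in (4).

We have $B|11\rangle=|33\rangle$. For $a,b\in\{2,3\}$, put $\Theta_{ab}=\langle a1|B|b1\rangle$. In the coordinates $y=(n_2,n_3)$ near $e_1$, the field is $X=Gy+O(|y|^2)$, with
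$$Z(e_1)=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad \Theta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad G=Z(e_1)+2\Theta=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$
The eigenvalues of $G$ are $(1\pm i\sqrt3)/2$, so $e^{-r/2}e^{rG}$ is periodic in $r$. Also $G+G^T=2Z(e_1)\ge0$, so $e^{rG}e^{rG^T}\ge1$ for $r\ge0$.

Fix $0<\sigma<1$ and define
$$\Sigma_r=(\sigma+\tfrac12)\,e^{rG}e^{rG^T}-\tfrac12 .$$
This matrix lies between $\sigma e^r/C$ and $Ce^r$. It satisfies $\Sigma_0=\sigma$ and $\partial_r\Sigma_r=G\Sigma_r+\Sigma_rG^T+Z(e_1)$.

Let $p_r(y)$ be the centered normal density with covariance $\Sigma_r/N$. Let $0\le\vartheta\le1$ be a smooth cutoff around $e_1$, equal to one for $|y|\le1/4$ and supported in $|y|<1/2$. Put
$$f_r=\sqrt{2\pi/N}\;e^{r/2}\,\vartheta\,p_r . \tag{9}$$
The inequality $\|n^{\otimes M}-e_1^{\otimes M}\|\le\sqrt M\,|n-e_1|$ gives, as $N\to\infty$,
$$\big\|J[f_0\,\Gamma_{e_1}\Xi]-|\Xi;e_1\rangle\big\|\le\sqrt{2\sigma}+o(1). \tag{10}$$

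Fix $0<\delta<1$ and $\tau>0$, and let $r_N=\ln(\delta^2N)$. A *stretch* uses $A=B$ and $s=\dot r$, with $r$ running from $0$ to $r_N$. The coupling $s$ rises linearly from $0$ to $\lambda$ in a time $\tau$, stays constant, and falls linearly to $0$ in a time $\tau$. A *contraction* uses the opposite sign of $s$, with $r$ running from $r_N$ to $0$. Each lasts $r_N/\lambda+\tau$.

**Lemma 3.** *A stretch or contraction maps $J[f_r\,\Gamma_{e_1}\Xi(t)]$ at its initial $(r,t)$ to the same expression at its final $(r,t)$, up to a phase. The error is at most $C_\sigma/\tau+C_{\sigma,\tau,j_0}\,\delta$.*

*Proof.* At $n=e_1$, Eq. (6) couples no phonon to a magnon. It gives $H_B+isq=H_{\rm ph}+H_{\rm mag}(s)$. With $b_k=(a_{k2},a_{k3})^T$,
$$H_{\rm mag}(s)=\sum_{k\ne0}\Big[b_k^\dagger\big(\mu_k+is(1+\phi_k)\Theta\big)b_k+\frac{is\phi_k}2\big(a^\dagger_{k3}a^\dagger_{-k3}-a_{k3}a_{-k3}\big)\Big].$$
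For $|s|\le\mu_*/4$ the one-body part is at least $3\mu_*/4$. The pairing kernel is Hilbert-Schmidt, with operator norm at most $\mu_*/4$.

A quadratic Hamiltonian whose Hilbert-Schmidt pairing kernel has norm below the positive lower bound of its one-body part is diagonalized by a unitary Bogoliubov transformation (Theorems 1 and 2 of [13]). Thus $H_{\rm mag}(s)$ has a unique gapped ground state, with finite moments of $\mathcal N$. By the adiabatic theorem [14], each ramp maps ground state to ground state, up to a phase and an error $O(1/\tau)$.

On each of the three time intervals, let $\Upsilon(t)$ be the product of the phonon state $\Xi(t)$ and the exact magnon evolution, restarted in the ground state. The restarts and the final return to the magnon vacuum cost $C_\sigma/\tau$. On the plateau the magnon state is stationary. On the ramps its moments are bounded by Grönwall's inequality, since $[\mathcal N,H_{\rm mag}]$ is a quadratic operator bounded by $C(\mathcal N+1)$. Hence $\|(\mathcal N+1)^2\Upsilon\|\le C_{\tau,j_0}$ throughout.

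Take $\Phi=f_{r(t)}\Upsilon(t)$, and let $\ell=e^{r/2}/\sqrt N$, so that $N^{-1/2}\le\ell\le\delta$. Gaussian scaling gives
$$\big\|\,|y|^a\nabla^bf_r\big\|\le C_\sigma\,\ell^{\,a-b}. \tag{11}$$
By the equation for $\Sigma_r$, the function (9) without its cutoff solves
$$\partial_rf=-(Gy)\cdot\partial f-\tfrac12f+\frac1{2N}Z^{ab}(e_1)\,\partial_a\partial_bf .$$
Note that ${\rm div}X(e_1)={\rm tr}\,G=1$. The residual $(\partial_t-\mathcal L)\Phi$ therefore has four sources:

- Linearizing $D_X$ leaves terms of size $|y|^2|\nabla f|+|y||f|$.
- Freezing the second-order operator leaves $N^{-1}(|y||\nabla^2f|+|\nabla f|)$.
- Replacing $n$ by $e_1$ in (6) leaves $|y||f|\,\|(\mathcal N+1)\Upsilon\|$.
- Derivatives of the cutoff multiply Gaussian tails in $|y|\ge1/4$.

By (11) and $1/(N\ell)\le\ell$, each has norm at most $C_{\sigma,\tau,j_0}\ell$. So does the right side of (7). Finally, $\ell$ varies exponentially on the plateau, so $\int\ell\,dt\le2\delta(\tau+1/\lambda)$. The error therefore does not accumulate with $\ln N$. ∎

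The reshaping stage uses Moser's transport construction [15], which was applied to Schrödinger control in [16]. We must show that the fields supplied by $\mathcal A$ suffice.

**Lemma 4.** *Let $f,f'\ge0$ be smooth functions of equal $L^2$ norm, compactly supported in the same open hemisphere. Finite products of the operators $e^{\theta D_X}$, with $A\in\mathcal A$, bring $f$ arbitrarily close to $f'$.*

*Proof.* Consider tangent fields with $X(-n)=-X(n)$. Under rotations they contain each angular momentum $l\ge1$ exactly once, as $\nabla Y_{lm}$ for even $l$ and $n\times\nabla Y_{lm}$ for odd $l$. With $\nu=e_1+ie_2$ and $z=\nu\cdot n$, highest-weight vectors are
$$v_l=z^{l-1}(\nu-zn)\quad(l\text{ even}),\qquad v_l=z^{l-1}\,n\times\nu\quad(l\text{ odd}).$$
The Lie algebra generated by our fields is rotation invariant. We show that its complexification contains every $l$.

For a real traceless symmetric tensor $\Lambda$, the operator $\Lambda\wedge\sum_a|aa\rangle$ lies in $\mathcal A$ and gives $X=\Lambda n-(n\cdot\Lambda n)n$. These fields span $l=2$, and their brackets are the rotations, $l=1$.

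The complexified generator $(\nu\otimes\nu)\wedge(\nu\otimes e_3+e_3\otimes\nu)$ has zero partial trace. It gives $X=z^2(n_3\nu-ze_3)=iv_3$, so $l=3$ is present.

The field $\nabla(zn_3)$ has $l=2$, and ${\rm div}\,[v_3,\nabla(zn_3)]=-6iz^4$. This bracket therefore has a nonzero component with $l=4$.

The fields $\nu-zn$ and $n\times\nu$ commute, and they send $z$ to $-z^2$ and $0$, respectively. Hence
$$[v_2,v_l]=-(l-2)\,v_{l+2}\quad(l\text{ even}),\qquad [v_2,v_l]=-(l-1)\,v_{l+2}\quad(l\text{ odd}).$$
Induction gives all remaining $l$.

The algebra is thus dense in the smooth fields with $X(-n)=-X(n)$. By the product formulas for sums and brackets, finite products of our flows approximate in $C^1$ the flow of any such field, including a time-dependent one. Convergence in $C^1$ implies strong convergence of the transport operators on $L^2$.

The function $f'^2-f^2$ has integral zero. It therefore equals $-{\rm div}\,I$ for a smooth field $I$ compactly supported in the hemisphere. For $\kappa>0$ and $0\le\theta\le1$, put $\rho_\theta=(1-\theta)f^2+\theta f'^2+\kappa$. Extend the field $I/\rho_\theta$ to the opposite hemisphere by $X(-n)=-X(n)$. By the continuity equation, its flow carries $\sqrt{\rho_0}$ to $\sqrt{\rho_1}$ on the original hemisphere. It thus carries $f$ to within $2\sqrt{2\pi\kappa}$ of $f'$. ∎

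We can now prove part (i). Decompose an admissible state into pure polarized states. By Markov's inequality, all but a weight $\gamma/2$ of them have $\langle K\rangle\le2E/\gamma$. It suffices to treat pure states with an arbitrary fixed bound $E$.

Since $K\ge\epsilon_*\mathcal N$, where $\epsilon_*=\min_{k\ne0}\epsilon_k$, truncating to $\mathcal N\le j_0$ costs at most $\sqrt{E/\epsilon_*j_0}$ in norm. By (10), we may then start from $J[f_0\,\Gamma_{e_1}\Xi]$.

*Stretch.* Lemma 3 leads to $J[f_{r_N}\Gamma_{e_1}\Xi(t)]$. Since $\|(\Gamma_n-\Gamma_{e_1})\Xi\|\le|n-e_1|\,\|\mathcal N^{1/2}\Xi\|$, replacing $\Gamma_{e_1}$ by $\Gamma_n$ costs $C_{\sigma,j_0}\delta$.

*Reshape.* Let $\tilde f_r$ be the image of $f_r$ under $e_1\leftrightarrow e_2$. Their supports are disjoint and lie in the open hemisphere centered on $(e_1+e_2)/\sqrt2$. Lemma 4 supplies flows taking $f_{r_N}$ close to $(f_{r_N}+\tilde f_{r_N})/\sqrt2$, and Lemma 2 implements them.

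At fixed $\sigma$ and $\delta$, the functions $f_{r_N}$ are cut-off Gaussians with a fixed prefactor, and their covariances lie in a compact set of positive matrices. They form a totally bounded set in $L^2$. At any fixed accuracy, finitely many sequences of flows therefore serve all $N$. The duration of this stage and the constants in Lemma 2 are thus bounded independently of $N$.

*Contract.* Replace $\Gamma_n$ by $\Gamma_{e_1}$ in the first packet and by $\Gamma_{e_2}$ in the second, again at cost $C_{\sigma,j_0}\delta$. Lemma 3 applies to the first packet. The exchange $e_1\leftrightarrow e_2$ is an exact symmetry of (4) with $A=B$. The second packet therefore acquires the same phase and the same motional state. By (10), the final state is close, up to a phase, to
$$\big(|\Xi(t);e_1\rangle+|\Xi(t);e_2\rangle\big)/\sqrt2 .$$
This is the product of a motional wave function and the spin state $(e_1^{\otimes N}+e_2^{\otimes N})/\sqrt2$.

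Choose the parameters in the following order: $j_0$ large, $\sigma$ small, $\tau$ large, $\delta$ small, the reshaping flows, $\eta$ small, and $N$ large. Every error above is then as small as desired, uniformly in the initial state. The first and last stages together last $2r_N/\lambda+2\tau\le2(\ln N)/\lambda+2\tau$. This proves (i).

**Speed limit.** Part (ii) follows from Pickl's counting argument [17]. Let $V_{12}/N$ be the pair interaction in (1), so that $\|V_{12}\|=v$. Let $\psi(t)$ start as the uniform orbital with spin $|+\rangle$. Evolve it with the pulses and the mean field $(1-1/N)V^\psi$, where $V_1^\psi=\langle\psi|V_{12}|\psi\rangle_2$. It remains spatially uniform.

Put $p=|\psi\rangle\langle\psi|$, $\bar p=1-p$, and $\alpha=\langle\bar p_1\rangle$. Initially $\alpha\le E/N\epsilon_*$, and pulses leave $\alpha$ unchanged. Between pulses,
$$|\dot\alpha|\le2\,|\langle p_1(V_{12}-V_1^\psi)\bar p_1\rangle| .$$
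Insert $p_2+\bar p_2$ on both sides. The term with $p_2$ on both sides vanishes. The terms with $\bar p_2$ on the left total at most $2v\alpha$.

The remaining term is $\langle p_1p_2V_{12}\bar p_1\bar p_2\rangle$. For a pure state $\Psi$, Bose symmetry bounds it by
$$\sqrt\alpha\ \Big\|\frac1{N-1}\sum_{j\ge2}\bar p_jV_{1j}p_1p_j\Psi\Big\|\le v\sqrt\alpha\,\Big(\alpha+\frac1{N-1}\Big)^{1/2}.$$
Indeed, in the square of the sum each diagonal term is at most $v^2$, and each cross term is at most $v^2\alpha$. Therefore
$$|\dot\alpha|\le6v\Big(\alpha+\frac1{N-1}\Big),$$
which extends to mixed states by linearity. It follows that $\alpha(t)\le Ce^{6vt}/N$.

In the GHZ state, no one-atom spin state has occupation above $1/2$. Fidelity $0.9$ implies trace distance at most $\sqrt{0.1}$, and hence $\alpha\ge1/2-\sqrt{0.1}>1/6$. This requires $t\ge(\ln N)/6v-O(1)$, which proves (ii).

The theorem has limits that matter for experiments. It concerns a lossless homogeneous gas whose interaction range stays fixed as $N\to\infty$. Traps and the Gross-Pitaevskii limit are not covered. The temperature is arbitrary but fixed, so the mean number of thermal atoms stays bounded. The control is more demanding than the single Raman drive of [1], and our estimate uses $O(N^3\ln N)$ pulses. Lemma 4 gives no explicit $t_0$ or $N_0$, so we claim no advantage at a particular atom number. The prefactors in (i) and (ii) are not claimed to be sharp.

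In conclusion, uniform pulses and spin-1 collisions create a GHZ state in the optimal order of time, a factor $N/\ln N$ shorter than in [1], with all spatial modes included. The repulsion between atoms separates phonons from magnons and creates the Zeno subspace. Real antisymmetric generators keep the phonons from recording the spin, and the third Zeeman level lets both branches refocus together.

---

[1] M. Zhang and L. You, Phys. Rev. Lett. **91**, 230404 (2003); cond-mat/0310638.

[2] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[3] K. Mølmer and A. Sørensen, Phys. Rev. Lett. **82**, 1835 (1999).

[4] A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, cond-mat/0205369; X. Zhang, Z. Hu, and Y.-C. Liu, arXiv:2311.04560.

[5] C. Yin, arXiv:2406.10336. For rigorous protocols with multibody couplings, see C. Yin, arXiv:2509.25345.

[6] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.

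[7] K. Pawłowski, M. Fadel, P. Treutlein, Y. Castin, and A. Sinatra, arXiv:1703.07291.

[8] S. P. Nolan and S. A. Haine, arXiv:1810.03236.

[9] X. Zhang, Y. Chen, and Y.-C. Liu, arXiv:2602.21839.

[10] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999); S. Choi, N. Y. Yao, and M. D. Lukin, Phys. Rev. Lett. **119**, 183603 (2017).

[11] R. Barnett, J. D. Sau, and S. Das Sarma, Phys. Rev. A **82**, 031602(R) (2010).

[12] M. Lewin, P. T. Nam, and B. Schlein, Amer. J. Math. **137**, 1613 (2015).

[13] P. T. Nam, M. Napiórkowski, and J. P. Solovej, J. Funct. Anal. **270**, 4340 (2016); arXiv:1508.07321.

[14] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).

[15] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[16] K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[17] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
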